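\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Our}{\mathcal{O}^{\mathrm{ur}}_r}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The algebraisation of higher Deligne--Lusztig representations by Shintani descent}
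\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Chen and Stasinski that, at even levels, generic higher Deligne--Lusztig representations are induced from linear characters. Counting points reduces the theorem to two identities between idempotents in the group algebra of a split group over a finite ring. The argument works for all regular characters, all maximal tori and all finite residue fields. Irreducibility is obtained as a consequence and is not used in the proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathcal{O}$ be the ring of integers of a non-archimedean local field, with uniformiser $\pi$ and residue field $\mathbb{F}_q$, and let $\mathbb{G}$ be a reductive group scheme over $\mathcal{O}_r=\mathcal{O}/\pi^r$. For $r>1$ there are two ways to attach a representation of $\mathbb{G}(\mathcal{O}_r)$ to a suitable character of a maximal torus. One is Lusztig's extension \cite{Lus79,Lus04} of the cohomological construction of \cite{DL76}, which Stasinski \cite{Sta09} carried over to mixed characteristic. The other is induction from a subgroup, as in the work of G\'erardin \cite{Ger75}. Lusztig asked in \cite{Lus04} whether the two agree.

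\vspace{2mm} Chen and Stasinski \cite{CS17} settled this for even levels $r=2l$. Write $\mathbb{G}(\mathcal{O}_r)=G^F$, where $G$ is an algebraic group over $\overline{\mathbb{F}}_q$ with Frobenius map $F$, and let $G^l$ be the kernel of reduction modulo $\pi^l$. A character $\theta$ of a maximal torus $T^F$ gives a higher Deligne--Lusztig representation $R_{T,U}^{\theta}$, and it also lifts to a character $\widetilde{\theta}$ of $(TG^l)^F$ (see Sections~\ref{sec:DL} and~\ref{sec:alg}). Their theorem \cite[Theorem~4.1]{CS17} states that
\begin{equation}\label{eq:CS}
\big\langle \Ind_{(TG^l)^F}^{G^F}\widetilde{\theta},\,R_{T,U}^{\theta}\big\rangle_{G^F}=1
\end{equation}
if $\theta$ is regular and in general position. Using the irreducibility theorem of \cite{Lus04,Sta09} and a further condition on the stabiliser of $\widetilde{\theta}|_{(G^l)^F}$, they deduce \cite[Corollary~4.7]{CS17} that
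\begin{equation}\label{eq:main}
R_{T,U}^{\theta}\cong\Ind_{(TG^l)^F}^{G^F}\widetilde{\theta}.
\end{equation}

\vspace{2mm} The proof in \cite{CS17} expresses \eqref{eq:CS} through the cohomology of an auxiliary variety. This variety is partitioned by Bruhat cells, depths and roots, and the pieces are treated by constructing actions of connected groups on them. The method was extended by Chen \cite{Che17}, by Chen--Stasinski \cite{CS23} to odd levels, and by Nie \cite{Nie24}, who also uses Chan's scalar product formula \cite{Cha24}. A second approach computes the cohomology itself, under ellipticity and convexity assumptions, from vanishing theorems for local systems; see Ivanov--Nie \cite{IN25}, Takaya \cite{Tak26} and Liu--Nie--Yu \cite{LNY26}. For large $q$ there is also the comparison of characters by Chan--Oi \cite{CO25}. These later works reach well beyond the setting of \cite{CS17}.

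\vspace{2mm} Our aim is a simpler proof in that setting. We show that \eqref{eq:main} holds for every regular $\theta$ (Theorem~\ref{thm:main}), and then \eqref{eq:CS} follows from Mackey's formula (Corollary~\ref{coro:main}). The strategy is to pass to a power $F^n$ which splits $T$. The point counts that determine the two sides of \eqref{eq:main} are values of a single $F$-twisted trace on the group algebra of $G^{F^n}$, taken at two idempotents. One idempotent comes from a Borel subgroup and the other from $TG^l$, and two identities in the group algebra convert the first value into the second. The only fact about cohomology that we need is the trace formula. Otherwise we use Lang's theorem and the basic structure of split reductive groups; no result of the papers above on higher Deligne--Lusztig representations is used.

\vspace{2mm} Several ingredients have earlier sources. Expressing point counts on Deligne--Lusztig varieties as twisted traces on $G^{F^n}$ is the method of Shintani descent \cite{Shi76}, developed for $r=1$ by Asai, Lusztig and Digne--Michel (see \cite{DM85}); Lemma~\ref{lemm:a} is its standard calculation. Point counts of this kind were used at higher levels in \cite[Lemma~2.12]{Boy12} and \cite{IN25}, to compute characters once the cohomology is known to lie in one degree. Lemma~\ref{lemm:root} is a linearised form of the commutator calculations of \cite[Lemma~1.7]{Lus04} and \cite[Lemma~4.5]{CS17}. The first identity in Lemma~\ref{lemm:b} corresponds to the principal series case of \eqref{eq:main}, which was already noted to be elementary in \cite{CS17}. What appears to be new is that the general case descends from this one, by means of the second identity.

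\section{Higher Deligne--Lusztig theory}\label{sec:DL}

We follow the notation of \cite{CS17}. Let $\Our$ be the quotient by $\pi^r$ of the maximal unramified extension of $\mathcal{O}$, and let $\mathbf{G}$ be the base change of $\mathbb{G}$ to $\Our$. The Greenberg functor makes $G=\mathbf{G}(\Our)$ a connected affine algebraic group over $\overline{\mathbb{F}}_q$. The Frobenius automorphism of $\Our$ induces a geometric Frobenius map $F$ on $G$, with $G^F=\mathbb{G}(\mathcal{O}_r)$. We put $L(x)=x^{-1}F(x)$. For a subgroup $K\subseteq G$, we write $K_i$ and $K^i$ for the image and the kernel of reduction modulo $\pi^i$ on $K$.

\vspace{2mm} Fix a maximal torus $\mathbf{T}$ of $\mathbf{G}$ whose group of points $T$ is $F$-stable; equivalently, $\mathbf{T}$ is defined over $\mathcal{O}_r$. Let $\Phi$ be its root system. The root subgroups $U_{\alpha}\subseteq G$ are permuted by $F$ and by the normaliser $N(T)$, and reduction identifies $W(T)=N(T)/T$ with the Weyl group of $T_1$. Choose a positive system $\Phi^+$. It determines a Borel subgroup $B=TU$ and an opposite unipotent radical $U^-$.

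\vspace{2mm} Let $\ell$ be a prime not dividing $q$, and write $H_c^*(-)=\sum_i(-1)^iH_c^i(-,\Ql)$.

\begin{defi}
Let $G^F\times T^F$ act on $L^{-1}(FU)$ by $(g,t)\colon x\mapsto gxt$. For a character $\theta\colon T^F\to\Ql^{\times}$, the \emph{higher Deligne--Lusztig representation} $R_{T,U}^{\theta}$ is the $\theta$-isotypical part $H_c^*(L^{-1}(FU))_{\theta}$, a virtual representation of $G^F$.
\end{defi}

Lang's theorem says that $x\mapsto x^{-1}F^n(x)$ is surjective on every connected $F^n$-stable closed subgroup $K$. If $K$ is also commutative and $F$-stable, it follows that the norm
\[
\Nm\colon K^{F^n}\longrightarrow K^F,\qquad x\longmapsto xF(x)\cdots F^{n-1}(x)
\]
is surjective. For $r>1$ and $\alpha\in\Phi$ put $\mathcal{T}^{\alpha}=\check{\alpha}(1+\pi^{r-1}\Our)$.

\begin{defi}
Let $n\geq1$ be such that $F^n$ stabilises every $\mathcal{T}^{\alpha}$. The character $\theta$ is \emph{regular} if $\theta\circ\Nm$ is non-trivial on $(\mathcal{T}^{\alpha})^{F^n}$ for all $\alpha\in\Phi$. It is \emph{in general position} if its stabiliser in $W(T)^F=N(T)^F/T^F$ is trivial.
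\end{defi}

Regularity does not depend on $n$, because norms are transitive and surjective.

\begin{remark}
In \cite{CS17} the group $\mathcal{T}^{\alpha}$ is introduced as the last congruence subgroup of the image of $\check{\alpha}$, and is identified with $\check{\alpha}(1+\pi^{r-1}\Our)$ in the proof of Lemma~4.5 there. The identification is automatic unless $q$ is even and $\check{\alpha}$ is twice a cocharacter. In that case the group must be read as we have defined it. Otherwise a character of order $6$ of the split torus of $\mathrm{PGL}_2$, with $r=2$ and $q=4$, would be allowed in \eqref{eq:CS}, and Mackey's formula gives the value $2$ for it.
\end{remark}

We use the trace formula in the following form; see \cite[\S3]{DL76} or \cite[Chapter~10]{DM91}.

\begin{thm}\label{thm:trace}
Let $X$ be a quasi-projective variety over $\overline{\mathbb{F}}_q$ with a Frobenius map $F'$, and let $\sigma$ be an automorphism of $X$ of finite order commuting with $F'$. Then the series $-\sum_{i\geq1}|X^{\sigma F'^i}|\,y^i$ is a rational function of $y$, and its value at $y=\infty$ is the integer $\Tr(\sigma,H_c^*(X))$.
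\end{thm}

\section{The algebraic construction}\label{sec:alg}

For the rest of the paper $r=2l$ and $\theta$ is regular. The normal subgroup $A=G^l$ is abelian, and it is the direct product of $T^l$ and $U^{\pm}=\prod_{\alpha\in\Phi}U_{\alpha}^l$. The group $U^{\pm}$ is stable under $F$ and $N(T)$. Hence
\[
H:=TG^l=T\ltimes U^{\pm}
\]
is a connected $F$-stable group, and the projection $\pr\colon H\to T$ commutes with $F$. The \emph{trivial lift} of $\theta$ is the character $\widetilde{\theta}=\theta\circ\pr$ of $H^F$.

\vspace{2mm} Fix $a\geq1$ such that $\mathbf{T}$ splits over $(\Our)^{F^a}$, and let $n$ be a positive multiple of $a$. Put $R=(\Our)^{F^n}$, a local ring with $q^{nr}$ elements. We use sans-serif letters for $F^n$-fixed points:
\[
\sG=G^{F^n}=\mathbb{G}(R),\qquad \sT=T^{F^n},\qquad \sU=U^{F^n},\qquad \sA=A^{F^n},\qquad\text{and so on.}
\]
Define linear characters of $\sH$ and $\sA$ by
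\[
\Theta=\theta\circ\Nm\circ\pr,\qquad \psi=\Theta|_{\sA}.
\]
Then $\Theta\circ F=\Theta$, and $\psi$ is trivial on $\sU^{\pm}$. The group $\sG$ acts on the characters of $\sA$ on the right, by $\psi^{\gamma}(x)=\psi(\gamma x\gamma^{-1})$, and $\sA$ acts trivially.

\vspace{2mm} Let $\mathfrak{g}=\mathfrak{t}\oplus\bigoplus_{\beta\in\Phi}\mathfrak{g}_{\beta}$ be the Lie algebra of the split group $\mathbb{G}_R$. Put $\mathfrak{g}_0=\mathfrak{t}$, $\mathfrak{u}=\bigoplus_{\beta\in\Phi^+}\mathfrak{g}_{\beta}$ and $h_{\beta}=d\check{\beta}(1)$. We need three standard facts (see \cite[II, XX, XXII]{SGA3}).
\begin{itemize}
\item[(S1)] There are isomorphisms $p_{\beta}\colon R\to\sU_{\beta}$ such that, for any ordering of $\Phi^+$, each $u\in\sU$ is uniquely a product $\prod_{\beta\in\Phi^+}p_{\beta}(c_{\beta})$. One has $u\in\sA$ if and only if all $c_{\beta}$ lie in $\pi^lR$. The same holds for every positive system.
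\item[(S2)] As $(\pi^l)^2=0$, there is a $\sG$-equivariant isomorphism $\sA\cong\pi^l\mathfrak{g}$. It takes $\sU_{\beta}^l$ to $\pi^l\mathfrak{g}_{\beta}$ and $(\mathcal{T}^{\beta})^{F^n}$ to $\pi^{r-1}Rh_{\beta}$.
\item[(S3)] For $\nu\in\Phi\cup\{0\}$ one has $(\Ad p_{\beta}(c)-1)\mathfrak{g}_{\nu}\subseteq\bigoplus_{i\geq1}\mathfrak{g}_{\nu+i\beta}$. For a suitable generator $E_{-\beta}$ of $\mathfrak{g}_{-\beta}$, one has $\Ad p_{\beta}(c)E_{-\beta}\equiv E_{-\beta}+ch_{\beta}\pmod{\mathfrak{g}_{\beta}}$.
\end{itemize}

The next lemma is the only place where regularity enters.

\begin{lemm}\label{lemm:root}
If $u\in\sU$ and $\psi^u$ is trivial on $(\sU^-)^l$, then $u\in\sA$. The same holds with $\sU$ and $\sU^-$ interchanged.
\end{lemm}
\begin{proof}
By symmetry it is enough to treat $\sU$. Suppose $u=\prod p_{\beta}(c_{\beta})\notin\sA$. Deleting the factors that lie in $\sA$ does not change $\psi^u$, so we may assume that no non-zero $c_{\beta}$ lies in $\pi^lR$. Choose $\alpha$ of minimal height with $c_{\alpha}\neq0$.

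If $\beta\neq\alpha$ and $c_{\beta}\neq0$, then $i\beta-\alpha$ is non-zero and of non-negative height for all $i\geq1$. So $p_{\beta}(c_{\beta})$ fixes $E_{-\alpha}$ modulo $\mathfrak{u}$, by (S3). Moreover $\sU$ preserves $\mathfrak{u}$ and fixes $\mathfrak{t}$ pointwise modulo $\mathfrak{u}$. Therefore
\[
\Ad(u)E_{-\alpha}\equiv E_{-\alpha}+c_{\alpha}h_{\alpha}\pmod{\mathfrak{u}}.
\]
Under (S2) this gives $\psi^u(yE_{-\alpha})=\psi(c_{\alpha}yh_{\alpha})$ for $y\in\pi^lR$. The ideal $c_{\alpha}\pi^lR$ is non-zero, so it contains $\pi^{r-1}R$. By regularity $\psi$ is non-trivial on $\pi^{r-1}Rh_{\alpha}$. Thus $\psi^u$ is non-trivial on $\sU_{-\alpha}^l$, a contradiction.
\end{proof}

\begin{lemm}\label{lemm:stab}
Let $u\in\sU$, $v\in\sU^-$ and $w\in N(T)^{F^n}$. If $\psi^{uvw}=\psi$, then $u,v\in\sA$.
\end{lemm}
\begin{proof}
The character $\psi^{uv}=\psi^{w^{-1}}$ is trivial on $\sU^{\pm}$. Since $v$ normalises $(\sU^-)^l$, the character $\psi^u$ is trivial on $(\sU^-)^l$, so $u\in\sA$ by Lemma~\ref{lemm:root}. Now $\psi^v=\psi^{uv}$ is trivial on $\sU^l$, so $v\in\sA$ by the same lemma.
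\end{proof}

\section{The main result}\label{sec:main}

\begin{thm}\label{thm:main}
Suppose that $r=2l$ and that $\theta$ is regular. Then
\[
R_{T,U}^{\theta}=\Ind_{(TG^l)^F}^{G^F}\widetilde{\theta}
\]
as virtual representations of $G^F$.
\end{thm}
\begin{proof}
The right hand side does not involve $\Phi^+$, and $FU$ is the group attached to another positive system. We may therefore replace $L^{-1}(FU)$ by $X=L^{-1}(U)$.

\vspace{2mm} Fix $g\in G^F$, and let $\chi(g)$ be the value at $g$ of the character of $\Ind_{H^F}^{G^F}\widetilde{\theta}$. For a positive multiple $n$ of $a$ put
\[
c_n=\frac{1}{|T^F|}\sum_{t\in T^F}\theta(t)^{-1}\,\#\{z\in X\mid gF^n(z)t=z\}.
\]
Let $m=|\Phi^+|$, and let $j$ be the number of root subgroups of $FU$ that lie in $U^-$. We shall prove that
\begin{equation}\label{eq:count}
c_n=q^{nd}\chi(g),\qquad\text{where } d=l(2m-j).
\end{equation}
This is enough, since Theorem~\ref{thm:trace} with $F'=F^a$ then gives
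\[
\Tr\big(g,H_c^*(X)_{\theta}\big)=\Big(-\sum_{i\geq1}c_{ai}\,y^i\Big)\Big|_{y=\infty}
=\frac{q^{ad}y}{q^{ad}y-1}\Big|_{y=\infty}\cdot\chi(g)=\chi(g).
\]

\vspace{2mm} Fix $n$, put $Q=q^{nl}$, and use the notation of Section~\ref{sec:alg}. Let $P=\{x\in G\mid gF^n(x)=x\}$. For $x\in P$ we have $F^n(L(x))=L(g^{-1}x)=L(x)$, so $L(P)\subseteq\sG$. Define a linear form $\tau$ on the group algebra $\Ql[\sG]$ by
\[
\tau(h)=\#\{x\in P\mid L(x)=h\}\qquad(h\in\sG).
\]
Right multiplication by $\gamma\in\sG$ preserves $P$, and $L(x\gamma)=\gamma^{-1}L(x)F(\gamma)$. Hence $\tau(\gamma h)=\tau(hF(\gamma))$. Extending $F$ linearly, we get
\begin{equation}\label{eq:twist}
\tau(\xi\eta)=\tau(\eta F(\xi))\qquad\text{for all }\xi,\eta\in\Ql[\sG].
\end{equation}

\vspace{2mm} For a linear character $\lambda$ of a subgroup $K\subseteq\sG$, let $e_{\lambda}=|K|^{-1}\sum_{x\in K}\lambda(x)^{-1}x$ be the associated idempotent. Put
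\[
e=\frac{1}{|\sU|}\sum_{u\in\sU}u,\qquad \varepsilon=e_{\Theta|_{\sT}},\qquad f=e_{\Theta}.
\]
Then $e\varepsilon=\varepsilon e$, $f=e_{\psi}\varepsilon=\varepsilon e_{\psi}$ and $F(f)=f$. We make two claims:
\begin{itemize}
\item[(a)] $c_n=Q^{2m}\tau(e\varepsilon)$ and $\tau(f)=\chi(g)$;
\item[(b)] $e\varepsilon=Q^{m}efe$ and $feF(e)f=Q^{-m-j}f$.
\end{itemize}
Together with \eqref{eq:twist}, they give
\[
c_n=Q^{2m}\tau(e\varepsilon)=Q^{3m}\tau(ef\cdot fe)=Q^{3m}\tau\big(fe\cdot F(e)f\big)=Q^{2m-j}\tau(f)=Q^{2m-j}\chi(g),
\]
which is \eqref{eq:count}. It remains to prove the two claims.

\begin{lemm}\label{lemm:a}
Claim {\rm(a)} holds.
\end{lemm}
\begin{proof}
Given $s\in\sT$, choose $y\in T$ with $L(y)=s$, so that $\Nm(s)=y^{-1}F^n(y)$. Substitute $x=zy$. Since $L(x)=(y^{-1}L(z)y)s$, we have $z\in X$ if and only if $L(x)\in Us$. Also $gF^n(z)\Nm(s)=z$ if and only if $x\in P$. Therefore
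\[
\#\{z\in X\mid gF^n(z)\Nm(s)=z\}=\sum_{u\in\sU}\tau(us).
\]
Multiply by $\Theta(s)^{-1}$ and average over $s\in\sT$. As $\Nm\colon\sT\to T^F$ is a surjective homomorphism and $|\sU|=Q^{2m}$, this gives $c_n=Q^{2m}\tau(e\varepsilon)$.

\vspace{2mm} Next, by definition,
\[
\tau(f)=\frac{1}{|\sH|}\sum_{x\in P\cap L^{-1}(H)}\Theta(L(x))^{-1}.
\]
By Lang's theorem $L^{-1}(H)$ is the disjoint union of the cosets $\gamma H$, with $\gamma\in G^F/H^F$. For $y\in H$, the element $x=\gamma y$ lies in $P$ if and only if $yF^n(y)^{-1}=\gamma^{-1}g\gamma$. This equation has no solution unless $\gamma^{-1}g\gamma\in H^F$, and in that case it has $|\sH|$ solutions, again by Lang's theorem. For each solution,
\[
\Nm(\pr L(x))=\pr(y)^{-1}F^n(\pr(y))=\pr(\gamma^{-1}g\gamma)^{-1},
\]
so $\Theta(L(x))^{-1}=\widetilde{\theta}(\gamma^{-1}g\gamma)$. Summing over $\gamma$ gives the formula for the induced character $\chi(g)$.
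\end{proof}

\begin{lemm}\label{lemm:b}
Claim {\rm(b)} holds.
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm:root}, the $Q^m$ characters $\psi^u$ with $u\in\sU/\sU^l$ are distinct. They all agree with $\psi$ on $\sB^l$, because $[\sU,\sB^l]\subseteq\sU^l$. Since $r=2l$, the index $[\sA:\sB^l]=|(\sU^-)^l|$ is also $Q^m$. So these are all the extensions of $\psi|_{\sB^l}$ to $\sA$, and
\[
e_{\psi|_{\sB^l}}=\sum_{u\in\sU/\sU^l}e_{\psi^u}=\sum_{u\in\sU/\sU^l}u^{-1}e_{\psi}u.
\]
Multiply by $e$ on the left and by $e\varepsilon$ on the right. The left hand side becomes $e\varepsilon$, because $e\varepsilon$ is the idempotent of a linear character of $\sB$ extending $\psi|_{\sB^l}$. Each term on the right becomes $ee_{\psi}e\varepsilon=efe$. This proves the first identity.

\vspace{2mm} For the second, apply (S1) to $F\sU$, listing first the root subgroups contained in $\sU$. Their factors are absorbed by $e$. So $eF(e)$ is the average of the products $uv$, where $u$ runs over $\sU$ and $v$ runs over the product of the remaining $j$ root subgroups, which lies in $\sU^-$. Now
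\[
f\,uv\,f=f\,e_{\psi}\,uv\,e_{\psi}\,f=f\,uv\,e_{\psi^{uv}}\,e_{\psi}\,f.
\]
This vanishes unless $\psi^{uv}=\psi$, so by Lemma~\ref{lemm:stab} it vanishes unless $u,v\in\sA$. In that case $uv\in\sU^{\pm}$ and $fuvf=f$. By (S1), the proportion of pairs $(u,v)$ with $u,v\in\sA$ is $Q^{-m}Q^{-j}$. Hence $feF(e)f=Q^{-m-j}f$.
\end{proof}

This proves \eqref{eq:count}, and with it the theorem.
\end{proof}

The following corollary contains \cite[Theorem~4.1 and Corollary~4.7]{CS17}, since the generic characters of that paper are by definition regular and in general position.

\begin{coro}\label{coro:main}
Suppose that $r=2l$ and that $\theta$ is regular. Then $R_{T,U}^{\theta}$ is a genuine representation of dimension $|G_l^F|/|T_l^F|$, it is independent of $U$, and
\[
\big\langle\Ind_{(TG^l)^F}^{G^F}\widetilde{\theta},\,R_{T,U}^{\theta}\big\rangle_{G^F}=|\Stab_{W(T)^F}(\theta)|.
\]
If $\theta$ is also in general position, then this inner product is $1$ and $R_{T,U}^{\theta}$ is irreducible.
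\end{coro}
\begin{proof}
The first assertions follow from Theorem~\ref{thm:main}, as $[G^F:H^F]=|G_l^F|/|T_l^F|$ by Lang's theorem. By Theorem~\ref{thm:main} and Mackey's formula, the inner product is the number of double cosets $H^FgH^F$ such that $\widetilde{\theta}^g=\widetilde{\theta}$ on $H^F\cap g^{-1}H^Fg$. Such a $g$ fixes $\widetilde{\theta}|_{A^F}$. The norm $\sA\to A^F$ commutes with $\pr$ and with conjugation by $g$, so $g$ also fixes $\psi=\widetilde{\theta}\circ\Nm$.

\vspace{2mm} We have $\sG=\sU\,\sU^-N(T)^{F^n}$. Indeed, over the residue field of $R$ each Bruhat cell $UwB$ lies in the translate $UU^-Tw$ of the big cell. The big cell is an open subscheme and $R$ is local, so these translates also cover $\sG$. Lemma~\ref{lemm:stab} now gives $g\in N(T)A$.

\vspace{2mm} The group $N(T)A$ normalises $H$, with quotient $W(T)$. The class of $g$ in $W(T)$ is fixed by $F$, so by Lang's theorem it has a representative $w\in N(T)^F$, and $H^FgH^F=wH^F$. Finally, $\widetilde{\theta}^w$ is the trivial lift of $\theta^w$. The double cosets being counted therefore correspond bijectively to the elements of $\Stab_{W(T)^F}(\theta)$.
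\end{proof}

\end{document}
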